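\documentclass[10pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\cL}{\mathcal L}
\newcommand{\Ln}{\mathcal L^{(n)}_\omega}
\newcommand{\Lab}[2]{\mathcal L_{#1\rightarrow#2}}
\newcommand{\norm}[1]{\Vert#1\Vert}

\title{Constructing the Oseledets projections with maximal determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the semi-invertible multiplicative ergodic theorem for strongly measurable cocycles on a separable Banach space.
At each gap in the Lyapunov spectrum, the projection onto the fast space is obtained as the norm limit of explicit finite rank projections.
The proof uses Cramer's rule, a Schur complement, and the theorems of Hahn--Banach, Birkhoff and Kingman.
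\end{abstract}

\section{Introduction}

Multiplicative ergodic theorems sort vectors by their rate of growth under a stationary product of linear maps.
Let $\sigma$ be an ergodic measure preserving transformation of a probability space $(\Omega,\mathbb P)$, let $X$ be a Banach space over $\mathbb K=\mathbb R$ or $\mathbb C$, and let $\mathcal B(X)$ denote its bounded operators.
A \textit{cocycle} is a map $\cL:\Omega\rightarrow\mathcal B(X)$, with iterates $\Ln=\cL_{\sigma^{n-1}\omega}\cdots\cL_\omega$ and $\cL^{(0)}_\omega=1$.
It is \textit{forward-integrable} if $\log^+\norm{\cL}\in L^1(\Omega)$.
The subject begins with the theorem of Oseledets \cite{Ose}:

\begin{thm}
Suppose that $\sigma$ is invertible, that $\cL:\Omega\rightarrow GL_d(\mathbb R)$ is measurable and that $\log^+\norm{\cL^{\pm1}}\in L^1(\Omega)$.
Then there are numbers $\lambda_1>\cdots>\lambda_r$ and a measurable equivariant splitting $\mathbb R^d=\bigoplus_iE_i(\omega)$ such that, almost surely, $\frac1n\log\norm{\Ln x}\rightarrow\lambda_i$ for all nonzero $x\in E_i(\omega)$.
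\end{thm}

Without invertibility there is only a flag, as in Raghunathan \cite{Rag}:

\begin{thm}
For a measurable forward-integrable cocycle on $\mathbb R^d$ there are $\lambda_1>\cdots>\lambda_r\geq-\infty$ and a measurable equivariant flag $\mathbb R^d=V_1(\omega)\supset\cdots\supset V_{r+1}(\omega)=\{0\}$ such that, almost surely, $\frac1n\log\norm{\Ln x}\rightarrow\lambda_i$ for all $x\in V_i(\omega)\setminus V_{i+1}(\omega)$.
\end{thm}

Infinite dimensional versions are due to Ruelle \cite{Rue82}, Ma\~n\'e \cite{Man} and Thieullen \cite{Thi}, and, for injective strongly measurable cocycles on a separable Banach space, to Lian and Lu \cite{LL}.
Froyland, Lloyd and Quas \cite{FLQ} found that matrix cocycles still have a splitting when only $\sigma$ is invertible.
Gonz\'alez-Tokman and Quas \cite{GTQ14} carried this \textit{semi-invertible} theorem to separable Banach spaces, starting from a previously known flag.

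Shorter arguments based on volume growth followed: by Gonz\'alez-Tokman and Quas \cite{GTQ15} under further assumptions on $X$, by Blumenthal \cite{Blu} for the flag, and by Ghani Varzaneh and Riedel \cite{GVR} for compact cocycles on fields of Banach spaces.
Lee \cite{Lee} treated a general separable space by pushing forward subspaces that grow quickly from time $-n$ to time $n$.
These proofs remove one Oseledets space at a time.

Zaidan \cite{Zai} has recently avoided that induction, and obtains effective estimates and nonseparable cases that are not attempted here.
His route passes through estimates on the Grassmannian, the approximate singular value decomposition of Blumenthal and Morris \cite{BM}, and theorems for one-sided and then two-sided sequences of operators.
Related deterministic results, under uniform hypotheses, are due to Quas, Thieullen and Zarrabi \cite{QTZ}.

From now on $X$ is separable and $\sigma$ has a measurable inverse.
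A cocycle is \textit{strongly measurable} if $\omega\mapsto\cL_\omega x$ is measurable for each $x\in X$.
This is the same as Borel measurability for the strong operator topology \cite[Lemma A.4]{GTQ14}.
Let $\mathcal G_kX$ be the set of $k$-dimensional subspaces, with the Hausdorff distance between unit spheres.
For $T\in\mathcal B(X)$ put
\[
g(T,V)=\inf\{\norm{Tx}:x\in V,\ \norm x=1\},\qquad\rho_k(T)=\sup_{V\in\mathcal G_kX}g(T,V),
\]
with $\rho_k=0$ if $k>\dim X$.
These \textit{Bernstein numbers} satisfy $\norm T=\rho_1(T)\geq\rho_2(T)\geq\cdots$.
The Lyapunov exponents are
\[
\mu_k=\lim_{n\rightarrow\infty}\tfrac1n\log\rho_k(\Ln)\in[-\infty,\infty),
\]
which Lemma \ref{exponents} shows to exist and to be constant almost surely.
Let $\lambda_1>\lambda_2>\cdots$ be their distinct values, let $L\leq\infty$ be the number of these values, and let $\nu=\lim_k\mu_k$.
For $i<L$ the value $\lambda_i$ occurs a finite number $m_i$ of times.
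The result to be proved is the main theorem of \cite{Lee}:

\begin{thm}\label{main}
Let $\cL$ be a strongly measurable forward-integrable cocycle on a separable Banach space $X$, over an invertible ergodic base.
On an invariant set of full measure there are subspaces $E_i(\omega)$ and $V_i(\omega)$ such that
\[
X=E_1(\omega)\oplus\cdots\oplus E_l(\omega)\oplus V_{l+1}(\omega)\qquad\text{for every }0\leq l<L,
\]
and the following hold for $1\leq i\leq l$.
\begin{itemize}
\item[(a)] The map $E_i:\Omega\rightarrow\mathcal G_{m_i}X$ is measurable, $\cL_\omega E_i(\omega)=E_i(\sigma\omega)$, and $\cL_\omega V_{l+1}(\omega)\subseteq V_{l+1}(\sigma\omega)$.
\item[(b)] Both $\frac1n\log\norm{\Ln|_{E_i(\omega)}}$ and $\frac1n\log g(\Ln,E_i(\omega))$ converge to $\lambda_i$.
\item[(c)] $V_{l+1}(\omega)=\{x\in X:\limsup_n\frac1n\log\norm{\Ln x}\leq\lambda_{l+1}\}$, and $\frac1n\log\norm{\Ln|_{V_{l+1}(\omega)}}\rightarrow\lambda_{l+1}$.
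For $x\in V_i(\omega)\setminus V_{i+1}(\omega)$, the sequence $\frac1n\log\norm{\Ln x}$ converges to $\lambda_i$.
\item[(d)] For $l\geq1$, the projection $\Pi_{l,\omega}$ onto $E_1(\omega)\oplus\cdots\oplus E_l(\omega)$ along $V_{l+1}(\omega)$ is bounded and strongly measurable.
It is \textup{tempered}: $\frac1n\log\norm{\Pi_{l,\sigma^n\omega}}\rightarrow0$ as $n\rightarrow\pm\infty$.
\end{itemize}
Finally, $L\geq2$ if and only if $\nu<\lambda_1$.
\end{thm}

The upper limit in (c) is written as a limit in the statement in \cite{Lee} and as an upper limit in the proof there.
The second reading is the necessary one.
For the backward shift $B$ on $\ell^1$ one has $V_1=X$, while $\norm{B^nx}$ can be any sequence decreasing to zero.

The construction is a single formula.
Write $\Lab st=\cL^{(t-s)}_{\sigma^s\omega}$ for $s\leq t$, and suppose that $\mu_k>\mu_{k+1}$.
Choose $k$ vectors and $k$ functionals of norm at most one, regarded as maps $U_n:\mathbb K^k\rightarrow X$ and $F_n:X\rightarrow\mathbb K^k$, so that $|\det(F_n\Lab{-n}nU_n)|$ is at least half its supremum.
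The projection onto the $k$-dimensional fast space, along the slow space, is then
\begin{equation}\label{formula}
\lim_{n\rightarrow\infty}\Lab{-n}0\,U_n\,(F_n\Lab{-n}nU_n)^{-1}\,F_n\,\Lab0n .
\end{equation}
Each term is already a projection, and the limit is in operator norm.
The fast and slow spaces therefore arise together, with no need to show that they are complementary.
Measurability, equivariance and temperedness are inherited from the terms.
There is no induction over the exponents, no auxiliary or dual cocycle, no singular value decomposition, and no estimate of a distance or an angle between subspaces.

Several ingredients are borrowed.
Optimising over $[-n,n]$ and reading off the result at time $0$ is Lee's idea.
The determinants used below, and their comparison with the $\rho_k$, appear in \cite{GTQ15}.
Maximising a determinant to control Cramer's rule goes back to Auerbach's lemma, and the bound by a Schur complement is the maximal volume principle for skeleton approximation of matrices \cite{GZT,GT}.
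The comparison of two dichotomies in Section \ref{sec:gap} is in the spirit of the classical theory \cite{Cop}.
What appears to be new is formula \eqref{formula}, together with the observation that Lemma \ref{key} supplies every operator estimate it needs.
The borrowed lemmas are proved below, and no earlier multiplicative ergodic theorem is used.

\section{Determinant statistics for linear operators}

\begin{defn}
A \textup{$k$-frame} is a linear map $U:\mathbb K^k\rightarrow X$ whose columns $Ue_1,\dots,Ue_k$ have norm at most one.
A \textup{$k$-coframe} is a linear map $F:X\rightarrow\mathbb K^k$ whose rows, the $k$ coordinate functionals, have norm at most one.
For $T\in\mathcal B(X)$ let $D_0(T)=1$ and
\[
D_k(T)=\sup\{|\det(FTU)|:U\text{ a $k$-frame},\ F\text{ a $k$-coframe}\}.
\]
\end{defn}

Clearly $D_k(T)\leq k!\norm T^k$.
By the Hahn--Banach theorem, $D_1(T)=\norm T$, and $D_k(T)>0$ exactly when $T$ has rank at least $k$.

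\begin{lem}\label{rescale}
Let $T\in\mathcal B(X)$.
\begin{itemize}
\item If $U$ is a $k$-frame and $TU$ has rank $k$, then $TU=U'N$ for some $k$-frame $U'$ and matrix $N$ with $|\det N|\leq2^kD_k(T)$.
\item If $F$ is a $k$-coframe and $FT$ has rank $k$, then $FT=NF'$ for some $k$-coframe $F'$ and matrix $N$ with $|\det N|\leq2^kD_k(T)$.
\end{itemize}
\end{lem}
\begin{proof}
Given $U$, choose a coframe $F$ for which $A=FTU$ has $|\det A|$ at least half its supremum over coframes.
This supremum is positive.
Set $N=2A$ and $U'=TUN^{-1}$.
Let $\phi$ be a functional with $\norm\phi\leq1$.
By Cramer's rule the $j$th entry of the row $\phi TUA^{-1}$ is $\det(\tilde FTU)/\det A$, where $\tilde F$ is $F$ with its $j$th row replaced by $\phi$.
This has modulus at most $2$, so $U'$ is a frame.

Given $F$, choose instead a frame $U$ for which $|\det A|$ is at least half its supremum over frames, and set $N=2A$ and $F'=N^{-1}FT$.
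For $\norm x\leq1$ the $j$th entry of $A^{-1}FTx$ is $\det(FT\tilde U)/\det A$, where $\tilde U$ is $U$ with its $j$th column replaced by $x$.
So $F'$ is a coframe.
\end{proof}

The next lemma shows that a large determinant for a product $STR$ yields an approximate inverse of the middle factor.

\begin{lem}\label{key}
Let $R,T,S\in\mathcal B(X)$, and let $U$ be a $k$-frame and $F$ a $k$-coframe for which $M=FSTRU$ is invertible.
Put
\[
G=RUM^{-1}FS,\qquad\Theta=\frac{4^kD_k(S)D_k(R)}{|\det M|}.
\]
Then $\norm G\leq k^2\Theta D_{k-1}(T)$ and $\norm{T-TGT}\leq\Theta D_{k+1}(T)$.
\end{lem}
\begin{proof}
Use Lemma \ref{rescale} to write $RU=U'N$ and $FS=N'F'$, and set $A=F'TU'$.
Then $M=N'AN$, so
\[
G=U'A^{-1}F',\qquad|\det A|^{-1}\leq\Theta.
\]
Every cofactor of $A$ has modulus at most $D_{k-1}(T)$.
Hence each of the $k^2$ entries of $A^{-1}$ has modulus at most $\Theta D_{k-1}(T)$, which gives the first bound.
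For a vector $x$ and a functional $\phi$ of norm at most one, the Schur complement formula reads
\[
\det\begin{pmatrix}F'TU'&F'Tx\\ \phi TU'&\phi Tx\end{pmatrix}=\det A\cdot\phi\big((T-TGT)x\big).
\]
The left side has modulus at most $D_{k+1}(T)$, which gives the second bound.
\end{proof}

\begin{cor}\label{compare}
For each $k\geq1$ there is a constant $c_k$ such that for all $S,T\in\mathcal B(X)$,
\[
D_k(ST)\leq2^kD_k(S)D_k(T),\qquad c_k^{-1}D_k(T)\leq\rho_k(T)D_{k-1}(T)\leq c_kD_k(T).
\]
\end{cor}
\begin{proof}
If $\det(FSTU)\neq0$, then Lemma \ref{rescale} writes it as $\det(FSU')\det N$.
This proves the first inequality.

Suppose that $j\geq1$ and $D_j(T)>0$.
Apply Lemma \ref{key} in dimension $j$ with $R=S=1$ and $|\det M|\geq\frac12D_j(T)$, so that $\Theta\leq b_j/D_j(T)$ with $b_j=2\cdot4^j(j!)^2$.
The map $GT$ is the identity on the $j$-dimensional range of $U$, while $TGT$ annihilates a unit vector in every subspace of dimension $j+1$.
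Therefore
\[
\rho_j(T)\geq\frac1{\norm G}\geq\frac{D_j(T)}{j^2b_jD_{j-1}(T)},\qquad\rho_{j+1}(T)\leq\norm{T-TGT}\leq\frac{b_jD_{j+1}(T)}{D_j(T)}.
\]
Take $j=k$ for the lower bound and $j=k-1$ for the upper bound.
In the omitted cases, where $D_j(T)=0$ or $j=0$, the required bound is trivial.
\end{proof}

\begin{lem}\label{countable}
For each $k$ there is a sequence of pairs $(U^i,F^i)$, each a $k$-frame and a $k$-coframe, such that $D_k(T)=\sup_i|\det(F^iTU^i)|$ for every $T\in\mathcal B(X)$.
\end{lem}
\begin{proof}
Take the columns from a countable dense subset of the unit ball.
Take the rows from a countable set $\Phi$ of functionals with $\norm y=\sup_{\phi\in\Phi}|\phi(y)|$ for all $y\in X$.
The first restriction costs nothing, by continuity.
As a function of one row $\phi$, the determinant equals $\phi(y)$ for some $y\in X$.
The rows may thus be moved into $\Phi$ one at a time with arbitrarily small loss.
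\end{proof}

If $y:\Omega\rightarrow X$ is measurable then so is $\omega\mapsto\cL_\omega y(\omega)$, as one sees by approximating $y$ with countably valued maps.
Thus the iterates of $\cL$ are strongly measurable, and Lemma \ref{countable} shows that $\omega\mapsto D_k(\Ln)$ is measurable.

\section{A subadditive ergodic theorem for windows}

Kingman's theorem is used in the following standard form.

\begin{thm}[Kingman \cite{Kin}; see also \cite{Rue79}]\label{kingman}
Let $f_n:\Omega\rightarrow[-\infty,\infty)$, $n\geq1$, be measurable, with $f_1^+\in L^1(\Omega)$ and $f_{m+n}\leq f_n+f_m\circ\sigma^n$.
Then $\frac1nf_n$ converges almost surely to a constant $C\in[-\infty,\infty)$.
\end{thm}

We need to apply it to all subintervals of a window $[-n,n]$ at once.
Below, the quantities $o(n)$ and $o(1)$ may depend on $\omega$ and on fixed parameters.
They are uniform over the times $s,t$ in the stated range and over vectors $x$.
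The first step is a well-known criterion for temperedness.

\begin{lem}\label{tempered}
Let $h:\Omega\rightarrow\mathbb R$ be measurable, with $h\circ\sigma-h$ bounded either above or below by an integrable function.
Then $\max_{|s|\leq n}|h(\sigma^s\omega)|=o(n)$ almost surely.
\end{lem}
\begin{proof}
Birkhoff's theorem, applied to $h\circ\sigma-h$ under $\sigma$ and under $\sigma^{-1}$, shows that $\frac1nh\circ\sigma^{n}$ and $\frac1nh\circ\sigma^{-n}$ converge almost surely in $[-\infty,\infty]$.
Both tend to $0$ in probability, so both limits are $0$.
\end{proof}

The second assertion below is the balanced theorem of \cite{Lee}, proved there with a backward Vitali lemma.
A tempered strengthening of Kingman's theorem is also used in \cite{Zai}.

\begin{thm}\label{window}
In the setting of Theorem \ref{kingman}, write $f_{s\rightarrow t}=f_{t-s}\circ\sigma^s$.
Almost surely, for every real $c\geq C$,
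\[
f_{s\rightarrow t}\leq c(t-s)+o(n)\qquad(-n\leq s<t\leq n),
\]
and $\frac1{2n}f_{-n\rightarrow n}\rightarrow C$.
\end{thm}
\begin{proof}
Put $f_0=0$, so that $f_{m+1}\leq f_1+f_m\circ\sigma$ for all $m\geq0$.
For rational $c>C$, the function $h=\sup_{m\geq0}(f_m-cm)$ is nonnegative and almost surely finite, and $h\leq(f_1-c)^++h\circ\sigma$.
By Lemma \ref{tempered},
\[
f_{s\rightarrow t}\leq c(t-s)+h\circ\sigma^s\leq c(t-s)+o(n).
\]
Since $t-s\leq2n$, the bound extends to every real $c\geq C$ by approximation from above.
In particular $\limsup\frac1{2n}f_{-n\rightarrow n}\leq C$.

If $C>-\infty$ then every $f_m$ is almost surely finite.
For rational $c<C$, the function $h=\sup_{m\geq0}(cm-f_m)$ is then almost surely finite, and $h\circ\sigma\leq h+f_1-c$.
By Lemma \ref{tempered} again, $f_{-n\rightarrow n}\geq2nc-h\circ\sigma^{-n}\geq2nc-o(n)$.
\end{proof}

By Corollary \ref{compare}, these results apply to $f_n(\omega)=\log\big(2^kD_k(\Ln)\big)$.
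Call the resulting constant $\Delta_k$, so that $\Delta_0=0$.
Fix an invariant set $\Omega_0$ of full measure on which Theorems \ref{kingman} and \ref{window} hold for every $k$.

\begin{lem}\label{exponents}
The limits $\mu_k$ exist on $\Omega_0$.
They are given by $\mu_k=\Delta_k-\Delta_{k-1}$ if $\Delta_{k-1}>-\infty$, and by $\mu_k=-\infty$ otherwise.
\end{lem}
\begin{proof}
The first case is Corollary \ref{compare}.
In the second, let $j<k$ be least with $\Delta_j=-\infty$.
Then $\mu_j=-\infty$ by the first case, and $\rho_k\leq\rho_j$.
\end{proof}

\section{Splitting a cocycle at a gap}\label{sec:gap}

Throughout this section $\omega\in\Omega_0$ and $\Lab st=\cL^{(t-s)}_{\sigma^s\omega}$.

\begin{defn}
An \textup{$(\alpha,\beta)$-dichotomy} with constant $K$ on an interval $J\subset\mathbb Z$ is a family of projections $P(t)$, $t\in J$, for which there are operators $G(s,t)$, $s\leq t$ in $J$, satisfying
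\begin{gather}
P(s)=G(s,t)\Lab st,\qquad P(t)=\Lab stG(s,t),\label{identities}\\
\norm{G(s,t)}\leq Ke^{-\alpha(t-s)},\qquad\norm{\Lab st(1-P(s))}\leq Ke^{\beta(t-s)}.\label{bounds}
\end{gather}
\end{defn}

It follows that $\Lab stP(s)=P(t)\Lab st$ and that $\norm{P(t)}=\norm{G(t,t)}\leq K$.
Two dichotomies nearly agree away from the ends of their intervals:

\begin{lem}\label{agree}
Let $P$ be an $(\alpha,\beta)$-dichotomy with constant $K$, and $P'$ an $(\alpha',\beta')$-dichotomy with constant $K'$, both defined on $[t-r,t+r]$.
Then
\[
\norm{P(t)(1-P'(t))},\ \norm{(1-P'(t))P(t)}\leq KK'e^{-r(\alpha-\beta')}.
\]
If $(\alpha,\beta)=(\alpha',\beta')$, then $\norm{P(t)-P'(t)}\leq2KK'e^{-r(\alpha-\beta)}$.
\end{lem}
\begin{proof}
Apply \eqref{bounds} to the factorisations
\begin{align*}
P(t)(1-P'(t))&=G(t,t+r)\cdot\Lab t{t+r}(1-P'(t)),\\
(1-P'(t))P(t)&=\Lab{t-r}t(1-P'(t-r))\cdot G(t-r,t).
\end{align*}
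For the last claim use $P-P'=P(1-P')-(1-P)P'$.
\end{proof}

Call $k\geq1$ a \textit{gap} if $\mu_k>\mu_{k+1}$, and fix a gap $k$.
By Lemma \ref{exponents}, $\Delta_{k-1}$ and $\Delta_k$ are finite.
By Theorem \ref{window}, $\Lab{-n}n$ has rank at least $k$ for all large $n$, and hence for all $n$.
Let $(U_n,F_n)$ be the first pair in the list of Lemma \ref{countable} for which
\[
M_n=F_n\Lab{-n}nU_n\quad\text{satisfies}\quad|\det M_n|>\tfrac12D_k(\Lab{-n}n).
\]
For $-n\leq s\leq t\leq n$ define
\[
G_n(s,t)=\Lab{-n}sU_nM_n^{-1}F_n\Lab tn,\qquad P_n(t)=G_n(t,t).
\]

\begin{lem}\label{finite}
Each $P_n(t)$ is a projection of rank $k$.
For every real $\beta\geq\mu_{k+1}$, the family $P_n$ is a $(\mu_k,\beta)$-dichotomy on $[-n,n]$ with constant $e^{o(n)}$.
\end{lem}
\begin{proof}
The first claim holds because $(F_n\Lab tn)(\Lab{-n}tU_n)=M_n$, and the identities \eqref{identities} are immediate.
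Apply Lemma \ref{key} with $R=\Lab{-n}s$, $T=\Lab st$ and $S=\Lab tn$.
Then $G=G_n(s,t)$ and $T-TGT=\Lab st(1-P_n(s))$.
Theorem \ref{window}, together with the bound $D_j(1)\leq j!$ for intervals of length zero, gives
\begin{gather*}
\Theta\leq e^{\Delta_k(n-t)+\Delta_k(s+n)-2n\Delta_k+o(n)}=e^{-\Delta_k(t-s)+o(n)},\\
D_{k-1}(T)\leq e^{(\Delta_k-\mu_k)(t-s)+o(n)},\qquad D_{k+1}(T)\leq e^{(\Delta_k+\beta)(t-s)+o(n)}.
\end{gather*}
The two conclusions of Lemma \ref{key} are now the two bounds \eqref{bounds}.
\end{proof}

\begin{lem}\label{split}
The operators $P_n(0)$ converge in norm to a projection $Q^k_\omega$ of rank $k$, with the following properties.
\begin{itemize}
\item[(i)] $Q^k$ is strongly measurable and tempered, and $\cL_\omega Q^k_\omega=Q^k_{\sigma\omega}\cL_\omega$.
\item[(ii)] $\limsup_n\frac1n\log\norm{\Ln(1-Q^k_\omega)}\leq\mu_{k+1}$.
\item[(iii)] $\norm{Q^k_\omega x}\leq e^{-n\mu_k+o(n)}\norm{\Ln x}+o(1)\norm x$ for all $x\in X$.
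\item[(iv)] If $j<k$ is also a gap, then $Q^j_\omega Q^k_\omega=Q^k_\omega Q^j_\omega=Q^j_\omega$.
\end{itemize}
\end{lem}
\begin{proof}
Fix a real $\beta\in[\mu_{k+1},\mu_k)$ and put $\gamma=\frac12(\mu_k-\beta)$.
For $|t|\leq n/2$, Lemma \ref{agree} with $r=n-|t|$ gives $\norm{P_{n+1}(t)-P_n(t)}\leq e^{-\gamma n+o(n)}$.
Summing, we find that $P(t)=\lim_nP_n(t)$ exists for every $t\in\mathbb Z$, and that
\begin{equation}\label{rate}
\norm{P(t)-P_n(t)}\leq e^{-\gamma n+o(n)}\qquad(|t|\leq n/2).
\end{equation}
The limit is a projection.
It has rank $k$, because of two projections at distance less than one, each is injective on the range of the other.
Set $Q^k_\omega=P(0)$.

(i) The index of the pair $(U_n,F_n)$ is a measurable function of $\omega$.
Hence $P_n(0)x$ is measurable for each $x$, and so is its limit $Q^k_\omega x$.

Now fix $t$.
The $n$th dichotomy built at $\sigma^t\omega$ becomes, after translation by $t$, a dichotomy for $\omega$ on $[t-n,t+n]$ with constant $e^{o(n)}$.
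Compare it with $P_n$ at time $t$, using Lemma \ref{agree} with $r=n-|t|$, and let $n\rightarrow\infty$.
This shows that $P(t)=Q^k_{\sigma^t\omega}$.
Equivariance follows by passing to the limit in $\cL_\omega P_n(0)=P_n(1)\cL_\omega$.
Temperedness follows from \eqref{rate} with $n=2|t|$:
\[
1\leq\norm{Q^k_{\sigma^t\omega}}\leq\norm{P_{2|t|}(t)}+o(1)\leq e^{o(|t|)}.
\]

(ii) Choose an integer $q\geq1$ with $\mu_1-q\gamma\leq\beta$.
By Lemma \ref{finite} and \eqref{rate},
\[
\norm{\Ln(1-Q^k_\omega)}\leq\norm{\Lab0n(1-P_{qn}(0))}+\norm{\Ln}\,\norm{P_{qn}(0)-Q^k_\omega}\leq e^{\beta n+o(n)}.
\]
The projection does not depend on $\beta$, so we may let $\beta$ decrease to $\mu_{k+1}$.

(iii) Write $Q^k_\omega x=G_n(0,n)\Ln x+(Q^k_\omega-P_n(0))x$, and apply Lemma \ref{finite} and \eqref{rate}.

(iv) Apply Lemma \ref{agree}, with $t=0$ and $r=n$, to the $n$th dichotomies for $j$ and for $k$ in that order.
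The bound is $e^{-n(\mu_j-\beta)+o(n)}$, which tends to zero.
Hence $Q^j_\omega(1-Q^k_\omega)=(1-Q^k_\omega)Q^j_\omega=0$.
\end{proof}

\section{Proof of the main result}

It remains to take differences of the projections at consecutive gaps.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\omega\in\Omega_0$.
The gaps are the numbers $k_l=m_1+\cdots+m_l$ with $1\leq l<L$, and they satisfy $\mu_{k_l}=\lambda_l$ and $\mu_{k_l+1}=\lambda_{l+1}$.
Put $k_0=0$, $\Pi_{0,\omega}=0$ and $\Pi_{l,\omega}=Q^{k_l}_\omega$, and define
\[
E_i(\omega)=(\Pi_{i,\omega}-\Pi_{i-1,\omega})X,\qquad V_{l+1}(\omega)=\ker\Pi_{l,\omega}.
\]
By Lemma \ref{split}(iv), the operators $\Pi_{i,\omega}-\Pi_{i-1,\omega}$ are projections of ranks $m_i$ which annihilate one another, and $E_i(\omega)=\Pi_{i,\omega}X\cap V_i(\omega)$.
This gives the direct sum decomposition, and (d) is then Lemma \ref{split}(i).

The space $V_{l+1}(\omega)$ has codimension $k_l$, so it contains a unit vector of every subspace of dimension $k_l+1$.
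Thus $\norm{\Ln|_{V_{l+1}(\omega)}}\geq\rho_{k_l+1}(\Ln)$.
Together with Lemma \ref{split}(ii), or the definition of $\mu_1$ when $l=0$, this yields
\begin{equation}\label{slow}
\tfrac1n\log\norm{\Ln|_{V_{l+1}(\omega)}}\rightarrow\lambda_{l+1}\qquad(0\leq l<L).
\end{equation}
If $x\notin V_{i+1}(\omega)$ then $\Pi_{i,\omega}x\neq0$, and Lemma \ref{split}(iii) gives $\liminf_n\frac1n\log\norm{\Ln x}\geq\lambda_i>\lambda_{i+1}$.
These two facts prove (c).

For $x\in E_i(\omega)$ we have $\Pi_{i,\omega}x=x$, so Lemma \ref{split}(iii) gives $g(\Ln,E_i(\omega))\geq e^{n\lambda_i-o(n)}$.
Since $E_i(\omega)\subseteq V_i(\omega)$, the matching upper bound comes from \eqref{slow}.
This proves (b).

By Lemma \ref{split}(i), $\cL_\omega V_{l+1}(\omega)\subseteq V_{l+1}(\sigma\omega)$ and $\cL_\omega E_i(\omega)\subseteq E_i(\sigma\omega)$.
The second inclusion is an equality, because (b) forces $\cL_\omega$ to be injective on $E_i(\omega)$.
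For measurability, list the $m_i$-tuples from a countable dense subset of $X$, and select the first whose image under $\Pi_{i,\omega}-\Pi_{i-1,\omega}$ is linearly independent.
This image is a measurable basis of $E_i(\omega)$.
The span of an independent tuple depends continuously on the tuple, so $E_i$ is measurable, and (a) is proved.

Finally, $L\geq2$ says that the non-increasing sequence $(\mu_k)$ is not constant, which is to say that $\nu<\lambda_1$.
\end{proof}

\end{document}
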